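\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\allowdisplaybreaks

\begin{document}

\title{The Degrees of Freedom Region of the $K$-pair-user Full-Duplex Two-way Interference Channel with an Instantaneous Relay of Any Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cheng and Devroye showed that the full-duplex $K$-pair-user two-way interference channel has $K$ degrees of freedom (DoF) without a relay, and $2K$ with an instantaneous relay that has $2K$ antennas. They left smaller relays open. We determine the entire DoF region for every $K\ge2$ and every number $M$ of relay antennas, for time-varying and for almost all constant complex channels. The sum DoF is $K+\frac12\min\{M,2K\}$, so each antenna is worth exactly half a DoF until all interference is gone. The converse allows interactive users and arbitrary relay functions, and follows from a Brascamp--Lieb inequality. Achievability uses non-interactive users and a memoryless nonlinear relay, built on an involution of the field of rational functions of the channel gains. An additional causal relay does not enlarge the region. The same arguments show that the one-way $K$-user interference channel with an instantaneous relay has $\frac12(K+\min\{M,K\})$ DoF, and they supply the converse left open by Liu, Tuninetti and Chung for two multi-antenna users.
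\end{abstract}

\section{Introduction}

A relay that acts only on its past observations does not increase the degrees of freedom (DoF) of a fully connected interference channel (IC) \cite{CJ09}. An \emph{instantaneous} relay \cite{EH05} may also use the symbol it is currently receiving. Its signal can then cancel interference in the air, and this does increase the DoF \cite{LJ11}.

Cheng and Devroye \cite{CD13} studied this effect in the $K$-pair-user two-way interference channel (TWIC). There, $K$ pairs of full-duplex users exchange $2K$ messages, and each user may \emph{interact}, that is, adapt its input to what it has heard. They proved that the sum DoF is $K$ with no relay or with a causal relay, and $2K$ with an instantaneous $2K$-antenna relay. A relay of that size can separate all the transmitted symbols and can steer a separate signal to every receiver, while a smaller relay can do neither. For smaller relays, \cite{CD13} achieves $3$ DoF for two pairs with three antennas and poses the converse as an open problem. This paper solves the problem for every number of pairs and antennas.

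\subsection{Contributions}

1) We characterize the DoF region of the $K$-pair-user TWIC with an instantaneous $M$-antenna relay (Theorem~\ref{th:main}). The sum DoF is
\[
K+\tfrac12\min\{M,2K\}.
\]
Any $M$ of the messages can be given a full DoF while each of the others keeps one half. Thus a single antenna helps however large the network is, and $2K$ antennas are necessary for $2K$ DoF. Neither interaction nor memory at the relay enlarges the region.

2) We show that the region is unchanged when a causal relay of any size is added (Theorem~\ref{th:causal}). The outer bound also holds for $M=0$, where it gives both of the $K$ DoF converses of \cite{CD13}.

3) We find the sum DoF of the one-way $K$-user IC with an instantaneous $M$-antenna relay and $A$ antennas at each user, and its DoF region when $M\ge A$ (Theorem~\ref{th:oneway}).

\subsection{Related Work}

The closest work is \cite{CD13}. Its conclusions are carried over in \cite{CDL16} to a network in which every user hears every other. More recently, \cite{RIS26} asked how many elements an active reflecting surface needs in order to null all interference in a two-way IC. These results concern the relay size that suffices for full DoF.

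Smaller instantaneous relays have been studied mostly for the one-way IC. Lee and Jafar \cite{LJ11} achieved $3A/2$ DoF for two users when all nodes have $A$ antennas. Liu, Tuninetti and Chung \cite{LTC15} found the best two-user DoF under linear relaying, for a relay with $M_r$ receive and $M_t$ transmit antennas. Their bound for unrestricted relays is $A+\min\{A,M_r,M_t\}$, which for single-antenna nodes leaves a gap between $3/2$ and $2$. For $K$ users, Azari, Lahouti and Weber \cite{ALW15} give schemes and feasibility conditions for linear beamforming. Abdollahi Bafghi, Mirmohseni and Nasiri-Kenari \cite{BMN22} give lower and upper bounds for frequency-selective channels, the latter for linear relaying. Their scheme, like ours, cleans some receivers and aligns the interference at the others. To our knowledge, the DoF for general $K$ and $M$ was not known for either the one-way or the two-way channel.

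Our scheme draws on several earlier ideas. Monomial signal sets come from interference alignment \cite{CJ08}, and their use within a single symbol comes from real interference alignment \cite{Mot14}. Pairing a channel state with a complementary state is the idea of ergodic alignment \cite{Naz12} and neutralization \cite{JCJ11}. Relays that detect integer coefficients and remodulate them using an inverted channel matrix appear in \cite{SA14}. The new ingredient is a pairing, based on the principal pivot transform \cite{Tsa00}, that neutralizes all interference at $M$ receivers and aligns it at the rest while every user transmits.

In the converse, conditioning on all past outputs follows \cite{CJ09,CD13}. Noisy copies of the inputs, and the trade between a user's rate and the entropy of its interference, are used in \cite{XU12}. We combine these with the Brascamp--Lieb inequality \cite{Lieb90,CC09}. Bounding its constant by a determinant is in the spirit of \cite{GGOW18}.

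\subsection{Outline}
Section~\ref{sec:model} gives the model and the two known results that the main proof uses. Section~\ref{sec:main} states and proves the main theorem. Section~\ref{sec:causal} adds a causal relay, Section~\ref{sec:oneway} treats the one-way channel, and Section~\ref{sec:concl} concludes.

\section{System Model}\label{sec:model}

\subsection{$K$-pair-user two-way interference channel with a MIMO relay}

The network is that of \cite{CD13}, written in matrix form. The users are $1,\dots,2K$. The partner of user $i$ is $\bar\imath=i+1$ for odd $i$ and $\bar\imath=i-1$ for even $i$. User $i$ has a message $W_i$ of rate $R_i$ for its partner, and the messages are independent and uniform. The odd indices form one \emph{direction} and the even indices form the other.

Let $x_i$ be the input of user $i$. We index the outputs by message, so $y_i$ is the signal received by user $\bar\imath$, the destination of $W_i$. The relay sends $x_R\in\C^M$ and receives $y_R\in\C^M$. In slot $k=1,\dots,n$,
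\begin{align}
y[k]&=H[k]x[k]+G[k]x_R[k]+z[k],\label{eq:y}\\
y_R[k]&=F[k]x[k]+z_R[k].\label{eq:yR}
\end{align}
All noise entries are independent $\mathcal{CN}(0,1)$. Each user hears only the relay and the users on the opposite side, and self-interference has been removed. Hence $H_{ji}=0$ whenever $i$ and $j$ have opposite parity. The power constraints are $E|x_i[k]|^2\le P$ and $E\|x_R[k]\|^2\le P$.

The users are interactive and the relay is instantaneous:
\[
x_i[k]=f_{i,k}(W_i,y_{\bar\imath}^{k-1}),\qquad x_R[k]=g_k(y_R^{k}).
\]
The message $W_i$ is decoded from $(y_i^n,W_{\bar\imath})$. Rates are achievable if the error probability can be made to vanish as $n\to\infty$. The DoF region is the closure of the set of vectors $d$ with $d_i=\lim_{P\to\infty}R_i(P)/\log P$ for achievable rates $R_i(P)$. Logarithms are to base $2$.

\subsection{Channel gains}

Let $\theta[k]\in\C^D$, where $D=2K^2+4KM$, list the entries of $F[k]$ and $G[k]$ and the entries of $H[k]$ that are not forced to be zero. Every theorem below holds in each of two models.
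\begin{itemize}
\item \emph{Time-varying gains.} The vectors $\theta[k]$ are independent of each other and of the messages and noises. They have densities on $\C^D$ that are bounded by a common constant and supported in a common bounded set.
\item \emph{Constant gains.} Here $\theta[k]=\theta$, and statements hold for Lebesgue almost every $\theta\in\C^D$.
\end{itemize}
All coding functions may depend on $\Theta=(\theta[1],\dots,\theta[n])$, although our scheme uses only the current gains.

\subsection{Two known results}

We write $h(\cdot)$ for differential entropy and identify $\C^m$ with $\mathbb R^{2m}$. The first result is the entropy form of the Brascamp--Lieb theorem.

\begin{fact}[\cite{Lieb90,CC09}; see also \cite{AJN19}]\label{f:BL}
Let $L_j$ be finitely many surjective linear maps on a real Euclidean space, and let $c_j>0$. The supremum of $h(U)-\sum_jc_jh(L_jU)$ over random vectors $U$ with a density, finite entropy and finite second moment equals its supremum over centered nondegenerate Gaussian vectors.
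\end{fact}

\begin{fact}[{\cite[Theorem 1.1]{Kle02}}]\label{f:Kl}
Let $\psi_1,\dots,\psi_s$, $s\ge2$, be holomorphic on a connected open subset of $\C^D$ and linearly independent over $\mathbb R$. Let $\epsilon>0$. For almost every $\theta$ in this set there is $\eta>0$ such that
\begin{equation}\label{eq:dioph}
\Big|\sum_{j=1}^s q_j\psi_j(\theta)\Big|\ge\eta\,\|q\|_\infty^{-(s-2)/2-\epsilon}\qquad\text{for all }q\in\Z^s\setminus\{0\}.
\end{equation}
\end{fact}

To obtain this form, apply the cited theorem to $(\psi_2/\psi_1,\dots,\psi_s/\psi_1)$. It allows finitely many exceptional $q$. These are absorbed in $\eta$, since almost everywhere none of the sums vanishes.

\section{DoF of $K$-pair-user two-way IC with an instantaneous $M$-antenna relay}\label{sec:main}

A count suggests the answer. If decoding succeeds, the two inputs and two outputs of a pair together carry at most $2$ DoF of entropy, because any interference entropy at a receiver is paid for in rate. The $M$ inputs and $M$ outputs of the relay carry at most $M$ DoF about the messages, because what it sends is a function of what it receives. These $2(2K+M)$ signals are linear functions of the $2K+M$ transmitted signals, and they cover the transmitted signals twice. This suggests a sum DoF of $(2K+M)/2$.

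For $T\subseteq\{1,\dots,2K\}$, let $\nu(T)\in\{0,1,2\}$ be the number of directions that contain exactly one element of $T$.

\begin{theorem}\label{th:main}
Let $K\ge2$ and $M\ge1$. The DoF region of the full-duplex $K$-pair-user TWIC with an instantaneous $M$-antenna relay is the set of $d\in[0,1]^{2K}$ such that
\begin{equation}\label{eq:region}
\sum_{i\in T}d_i\le\frac{|T|+M}{2}\qquad\text{for every $T$ with }\nu(T)\le M.
\end{equation}
In particular, the sum DoF is $K+\frac12\min\{M,2K\}$. The region is achieved with non-interactive users and a memoryless relay.
\end{theorem}

For $M\ge2$ every $T$ occurs, and \eqref{eq:region} is the single condition $\sum_i(2d_i-1)^+\le M$. For $M=1$ the only sets omitted are those with one message in each direction. Two such messages do not interfere with each other.

\subsection{Converse}

The argument is valid for all $M\ge0$; when $M=0$ the relay terms are absent. Take $P\ge1$. Terms written $O(1)$ are bounded independently of $P$, $n$, $k$ and the code, and $\epsilon_n$ denotes a term that vanishes as $n\to\infty$. Fano's inequality and the power constraints give
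\begin{align}
n(R_i-\epsilon_n)&\le I(W_i;y_i^n\mid W_{\bar\imath},\Theta)\nonumber\\
&\le n\log P+nO(1)-h(y_i^n\mid W_i,W_{\bar\imath},\Theta).\label{eq:fano}
\end{align}
The last entropy is at least $h(z_i^n)>0$, so $d_i\le1$. This also proves \eqref{eq:region} when $|T|\le M$.

Now fix $T$ with $t=|T|>M$ and $\nu(T)\le M$. Let $H_T$ be the principal submatrix of $H$ on $T$, let $G_T$ consist of the corresponding rows of $G$, and let $F_T$ consist of the corresponding columns of $F$. Let the \emph{groups} $B_1,\dots,B_m$ be the nonempty intersections of $T$ with the pairs $\{i,\bar\imath\}$. For $(v,w)\in\C^t\times\C^M$ define
\[
L_0(v,w)=(F_Tv,\;w),\qquad L_j(v,w)=\big(v_{B_j},\;(H_Tv+G_Tw)_{B_j}\big),\quad 1\le j\le m.
\]
These are the noiseless inputs and outputs of the relay and of group $j$. Let $\Lambda$ be the diagonal matrix with $\Lambda_{ii}=j$ for $i\in B_j$, and put
\[
p(\theta)=\det\begin{bmatrix}\Lambda H_T-H_T\Lambda&G_T\\F_T&0\end{bmatrix}.
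\]

\begin{lemma}\label{l:BL}
The polynomial $p$ is not identically zero. If $p(\theta)\neq0$, then every random vector $U\in\C^{t+M}$ with a density, finite entropy and finite second moment satisfies
\begin{equation}\label{eq:BL}
2h(U)\le\sum_{j=0}^mh(L_jU)-2\log|p(\theta)|+2t\log(1+m^2).
\end{equation}
\end{lemma}

\begin{IEEEproof}
The $(i,l)$ entry of $\Lambda H_T-H_T\Lambda$ is $(\Lambda_{ii}-\Lambda_{ll})H_{il}$. Distinct indices in one direction lie in different groups, so for such indices this entry can be given any value. In each direction that has at least two elements of $T$, choose the entries to form a cyclic permutation matrix. The resulting matrix has rank $t-\nu(T)\ge t-M$, so it has a nonzero minor of order $t-M$. Take the columns of $G_T$ to be the unit vectors of the $M$ rows omitted from this minor. Take the rows of $F_T$ to be the unit vectors of the $M$ omitted columns. Then $p$ equals the minor up to sign, so $p\not\equiv0$.

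Next consider the linear map from $\C^{2(t+M)}$ to itself given by
\[
J(\xi,\xi')=\big(L_0\xi,\;L_1(\xi+\xi'),\;L_2(2\xi+\xi'),\;\dots,\;L_m(m\xi+\xi')\big).
\]
Write $\xi=(v,w)$ and $\xi'=(v',w')$, and replace $v'$ by $v''=\Lambda v+v'$. This change of variables has determinant one. After reordering, the components of $J$ are
\[
w,\qquad v'',\qquad(\Lambda H_T-H_T\Lambda)v+G_Tw'+\Lambda G_Tw+H_Tv'',\qquad F_Tv.
\]
This system is block triangular in $(w,v'')$ and $(v,w')$, so $|\det J|=|p(\theta)|$. If $p(\theta)\ne0$, then $J$ is onto, and hence so is every $L_j$.

By Fact~\ref{f:BL} with $c_j=\frac12$, it suffices to prove \eqref{eq:BL} for a centered Gaussian $U$, not necessarily circularly symmetric. Let $U'$ be an independent copy of $U$. Then $jU+U'$ has the law of $\sqrt{1+j^2}\,U$. Subadditivity of entropy gives
\[
2h(U)+2\log|p(\theta)|=h\big(J(U,U')\big)\le h(L_0U)+\sum_{j=1}^m\Big(h(L_jU)+2|B_j|\log(1+j^2)\Big),
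\]
which implies \eqref{eq:BL}.
\end{IEEEproof}

We apply the lemma to noisy copies of the transmitted signals. Let $\zeta[k]$ and $\zeta_R[k]$ be new, independent $\mathcal{CN}(0,I)$ vectors, and define
\begin{align*}
u[k]&=x_T[k]+\zeta[k],& u_R[k]&=x_R[k]+\zeta_R[k],& U[k]&=(u[k],u_R[k]),\\
\Omega[k]&=(U[k],y_R[k],y[k]),& S_k&=(\Theta,W_{T^c},\Omega^{k-1}).
\end{align*}
We use two properties of the encoders:
\begin{itemize}
\item[(i)] $x_i[k]$ is a function of $(W_i,S_k)$;
\item[(ii)] $x_R[k]$ is a function of $(y_R[k],S_k)$.
\end{itemize}
By (i), given $S_k$ the users outside $T$ add only a known shift to the outputs in slot $k$. We subtract this shift whenever we condition on $S_k$. We also drop the index $k$ when working within one slot.

\subsubsection{The rates are bounded by the input entropy}
Let $i\in T$, and let $W_{-i}$ denote all messages other than $W_i$. Fano's inequality gives
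\[
n(R_i-\epsilon_n)\le I(W_i;\Omega^n\mid W_{-i},\Theta)=\sum_{k=1}^nI(W_i;\Omega[k]\mid W_{-i},S_k).
\]
Expand each term by the chain rule in the order $u,y_R,u_R,y$:
\begin{align*}
I(W_i;u\mid W_{-i},S)&=h(u_i\mid W_{-i},S)-h(\zeta_i),\\
I(W_i;y_R\mid u,W_{-i},S)&\le h(z_R-F_T\zeta\mid\Theta)-h(z_R)=O(1),\\
I(W_i;u_R\mid u,y_R,W_{-i},S)&=0,\\
I(W_i;y\mid U,y_R,W_{-i},S)&\le h(y\mid U,S)-h(z)\le O(1).
\end{align*}
The third line follows from (ii). The fourth holds because $y$ differs from a known linear function of $U$ by a noise of bounded variance.

Given $(W_{-i},S)$, the components $u_l$ with $l\ne i$ are constants plus independent noises, so they are independent of $u_i$. Therefore $h(u_i\mid W_{-i},S)\le h(u_i\mid(u_l)_{l\in T,\,l<i},S)$. Summing over $i\in T$ yields
\begin{equation}\label{eq:s1}
n\sum_{i\in T}(R_i-\epsilon_n)\le\sum_{k=1}^nh(u[k]\mid S_k)+nO(1).
\end{equation}

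\subsubsection{The relay term}
By (ii), $u\to y_R\to u_R$ is a Markov chain given $S$. Hence
\begin{align*}
h(u_R\mid F_Tu,S)-h(u_R\mid u,S)&=I(u;u_R\mid F_Tu,S)\le I(u;y_R\mid F_Tu,S)\\
&\le h(z_R-F_T\zeta\mid\Theta)-h(z_R)=O(1).
\end{align*}
The power constraints give $h(F_Tu\mid S)\le M\log P+O(1)$, so
\begin{equation}\label{eq:relay}
h(L_0U\mid S)\le M\log P+h(u_R\mid u,S)+O(1).
\end{equation}
Given almost any value of $S$, the vector $U$ is a square-integrable vector plus an independent standard Gaussian. Thus Lemma~\ref{l:BL} applies, and we may average it over $S$. The term $E\,|\log|p(\theta[k])||$ is $O(1)$. For constant gains this holds because $p(\theta)\ne0$ almost everywhere. For time-varying gains it holds because $\log|p|$ is locally integrable and the densities are uniformly bounded on a bounded set.

Now substitute \eqref{eq:relay} and $h(U\mid S)=h(u\mid S)+h(u_R\mid u,S)$ in the averaged inequality. One copy of $h(u_R\mid u,S)$ remains on the left. It is at least $h(\zeta_R)\ge0$, so
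\begin{equation}\label{eq:s2}
2h(u\mid S)\le M\log P+\sum_{j=1}^mh(L_jU\mid S)+O(1).
\end{equation}

\subsubsection{The group terms}
Let $B=B_j$, and put $s=(H_Tx_T+G_Tx_R)_B$ and $\omega=(H_T\zeta+G_T\zeta_R)_B$. Then $L_jU=(x_B+\zeta_B,\,s+\omega)$ and $y_B=s+z_B$. By (i),
\[
h(L_jU\mid S)\le I(W_B;\Omega\mid S)+h(\zeta_B)+h(s+\omega\mid W_B,S).
\]
The vectors $s$, $\omega$ and $z_B$ are independent given $(W_B,S)$. Therefore
\begin{align*}
h(s+\omega\mid W_B,S)&\le h(y_B+\omega\mid W_B,S)\\
&=h(y_B\mid W_B,S)+I(\omega;y_B+\omega\mid W_B,S)\\
&\le h(y_B\mid W_B,S)+I(\omega;z_B+\omega\mid\Theta),
\end{align*}
and the last term is $O(1)$.

Now sum over $k$. The terms $I(W_B;\Omega[k]\mid S_k)$ add up to at most $n\sum_{i\in B}R_i$. For $i\in B$, the partner $\bar\imath$ lies in $B$ or in $T^c$, so $(W_B,S_k)$ contains $W_i$, $W_{\bar\imath}$, $\Theta$ and $y_i^{k-1}$. It follows that
\begin{align}
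\sum_{k=1}^nh(L_jU[k]\mid S_k)&\le\sum_{i\in B}\Big(nR_i+h(y_i^n\mid W_i,W_{\bar\imath},\Theta)\Big)+nO(1)\nonumber\\
&\le n|B_j|(\log P+\epsilon_n)+nO(1),\label{eq:s3}
\end{align}
where the second line is \eqref{eq:fano}. Combining \eqref{eq:s1}, \eqref{eq:s2} and \eqref{eq:s3}, and letting $n\to\infty$, we obtain
\begin{equation}\label{eq:outer}
2\sum_{i\in T}R_i\le(t+M)\log P+O(1).
\end{equation}
This proves the converse.

\subsection{Achievability}

The relay may ignore surplus antennas, so assume $1\le M\le2K$. Fix a set $\cA$ of $M$ messages. We first achieve the point
\begin{equation}\label{eq:corner}
d_i=1\quad(i\in\cA),\qquad d_i=\tfrac12\quad(i\notin\cA).
\end{equation}
We give an exact scheme whose signals are rational functions of the gains, and then realize it on the Gaussian channel.

\subsubsection{An involution of the channel}
Treat the $D$ gains as indeterminates, and let $\mathbb E=\mathbb Q(\theta)$ be the field of rational functions in them. Use the subscript $a$ for the indices in $\cA$ and $b$ for the others. The matrices $H_{aa}$, $F_a$ and $G_a$ are $M\times M$. They are invertible over $\mathbb E$, since each can be specialized to the identity. Put
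\[
\Gamma=H_{aa}^{-1},\qquad\delta=\det H_{aa}-\frac1{\det H_{aa}}\ne0,
\]
and define new gains $\tilde\theta=\tau(\theta)$ by
\begin{equation}\label{eq:tau}
\begin{aligned}
\tilde H_{aa}&=\Gamma,&\tilde H_{ab}&=-\Gamma H_{ab},&\tilde G_a&=-\Gamma G_a,\\
\tilde H_{ba}&=H_{ba}\Gamma,\quad&\tilde H_{bb}&=H_{bb}-H_{ba}\Gamma H_{ab}-2\delta I,\quad&\tilde G_b&=G_b-H_{ba}\Gamma G_a,\\
\tilde F_a&=F_a\Gamma,&\tilde F_b&=F_b-F_a\Gamma H_{ab}.
\end{aligned}
\end{equation}
Apart from the term $2\delta I$, these coefficients arise by exchanging the roles of $x_a$ and $y_a$ in the channel equations.

Each block of $H$ vanishes in the positions whose indices have opposite parity. Sums, products and inverses preserve this property, so $\tilde H$ has the zeros required of $H$. Thus $\tau$ maps the set $\{\det H_{aa}\ne0\}\subset\C^D$ to itself. Moreover, $\tilde\delta=-\delta$ and
\[
\tilde H_{aa}^{-1}=H_{aa},\qquad-\tilde H_{aa}^{-1}\begin{bmatrix}\tilde H_{ab}&\tilde G_a\end{bmatrix}=\begin{bmatrix}H_{ab}&G_a\end{bmatrix},\qquad\begin{bmatrix}\tilde H_{ba}\\\tilde F_a\end{bmatrix}\tilde H_{aa}^{-1}=\begin{bmatrix}H_{ba}\\F_a\end{bmatrix}.
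\]
Each of $H_{ba}\Gamma H_{ab}$, $H_{ba}\Gamma G_a$ and $F_a\Gamma H_{ab}$ changes sign under $\tau$. Hence $\tau\circ\tau$ is the identity.

It follows that $\sigma f=f\circ\tau$ defines an automorphism of $\mathbb E$ with $\sigma^2=\mathrm{id}$ and $\sigma\delta=-\delta$. We apply it entrywise to vectors and matrices. Let $\mathbb F=\{f:\sigma f=f\}$ be its fixed field. Every $f\in\mathbb E$ has a unique expression
\begin{equation}\label{eq:split}
f=f^++\delta f^-,\qquad f^+=\frac{f+\sigma f}2\in\mathbb F,\quad f^-=\frac{f-\sigma f}{2\delta}\in\mathbb F.
\end{equation}
In this sense $\mathbb F$ is half of $\mathbb E$. Users in $\cA$ will signal in $\mathbb E$, and the others in $\mathbb F$.

\begin{lemma}\label{l:alg}
Let $x_a\in\mathbb E^M$ and $x_b\in\mathbb F^{2K-M}$. Put $y_R=Fx$,
\begin{equation}\label{eq:rule}
x_R=C(\sigma y_R-y_R),\qquad C=G_a^{-1}H_{aa}F_a^{-1},
\end{equation}
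and $y=Hx+Gx_R$. Then
\begin{equation}\label{eq:dec}
x_a=\sigma y_a,\qquad x_b=\frac{y_b-\sigma y_b}{2\delta}.
\end{equation}
In particular, each $x_i$ is determined by $y_i$ alone.
\end{lemma}

\begin{IEEEproof}
Since $\sigma x_b=x_b$, we have $\sigma y_R=\tilde F_a\,\sigma x_a+\tilde F_bx_b$. Hence
\[
\sigma y_R-y_R=F_a\Gamma(\sigma x_a-H_{aa}x_a-H_{ab}x_b),
\]
and \eqref{eq:rule} gives
\begin{equation}\label{eq:Ga}
G_ax_R=\sigma x_a-H_{aa}x_a-H_{ab}x_b.
\end{equation}
This says that $y_a=\sigma x_a$, which is the first claim. Applying $\sigma$ to \eqref{eq:Ga} gives
\[
-\Gamma G_a\,\sigma x_R=x_a-\Gamma\,\sigma x_a+\Gamma H_{ab}x_b=-\Gamma G_ax_R,
\]
so $\sigma x_R=x_R$. Finally,
\begin{align*}
\sigma y_b&=\tilde H_{ba}\,\sigma x_a+\tilde H_{bb}x_b+\tilde G_bx_R\\
&=H_{ba}\Gamma(\sigma x_a-H_{ab}x_b-G_ax_R)+H_{bb}x_b+G_bx_R-2\delta x_b.
\end{align*}
By \eqref{eq:Ga} the parenthesis equals $H_{aa}x_a$, so $\sigma y_b=y_b-2\delta x_b$.
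\end{IEEEproof}

\subsubsection{Signal sets}
A node observes only a noisy value of a rational function. We now restrict the signals so that this value identifies the function.

List the elements $c^+$, $c^-$ and $\delta^2c^-$ of $\mathbb F$, where $c$ runs over the entries of $H$, $F$, $G$ and $C$. Let $N$ be the length of the list. Let $\cV_\ell\subset\mathbb F$ be the additive group generated by the monomials of total degree at most $\ell$ in these elements, and put $\cW_\ell=\cV_\ell\oplus\delta\cV_\ell$. The sum is direct by \eqref{eq:split}. The group $\cV_\ell$ is finitely generated and torsion-free, so it is free of some rank $r_\ell$, with $1\le r_\ell\le(\ell+1)^N$. The rank of $\cW_\ell$ is $2r_\ell$. The identity
\[
c\,(v+\delta w)=(c^+v+\delta^2c^-w)+\delta(c^-v+c^+w)
\]
shows that for every entry $c$ as above,
\begin{equation}\label{eq:incl}
c\,\cW_\ell\subseteq\cW_{\ell+1},\qquad\text{and also}\qquad\sigma\cW_\ell=\cW_\ell\subseteq\cW_{\ell+1}.
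\end{equation}

Fix $0<\epsilon<1/6$. Since $r_\ell$ grows at most polynomially, there is an $\ell$ with
\[
r:=r_{\ell+3}\le(1+\epsilon)r_\ell.
\]
Fix $\Z$-bases of $\cV_\ell$ and $\cW_\ell$, and a $\Z$-basis $\psi_1,\dots,\psi_{2r}$ of $\cW_{\ell+3}$. A symbol $x_i$ is a combination, with coefficients in $\{1,\dots,Q\}$, of the basis of $\cW_\ell$ if $i\in\cA$ and of the basis of $\cV_\ell$ otherwise. The two alphabets have sizes $Q^{2r_\ell}$ and $Q^{r_\ell}$.

By \eqref{eq:incl}, the entries of $y_R$, $x_R$ and $y$ in Lemma~\ref{l:alg} lie in $\cW_{\ell+1}$, $\cW_{\ell+2}$ and $\cW_{\ell+3}$, respectively. They are fixed $\Z$-linear functions of the users' coefficients. Hence there is a constant $c_0$, independent of $Q$, such that all entries of $x$, $y_R$, $x_R$ and $y$ belong to
\[
\mathcal K=\Big\{\sum_{j=1}^{2r}q_j\psi_j:\ q\in\Z^{2r},\ \|q\|_\infty\le c_0Q\Big\}.
\]
Nothing so far depends on the numerical values of the gains.

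\subsubsection{Transmission and decoding}
The $\psi_j$ have rational coefficients and are linearly independent over $\mathbb Q$. Clearing denominators and comparing coefficients shows that they are linearly independent over $\C$. Call $\theta\in\C^D$ \emph{good} if all $\psi_j$ are defined at $\theta$, if $\sum_j|\psi_j(\theta)|\le1/\eta$, and if \eqref{eq:dioph} holds with $s=2r$. By Fact~\ref{f:Kl}, the good set increases to a set of full measure as $\eta\downarrow0$. We may therefore fix $\eta>0$, independently of $P$ and $k$, so that $\theta[k]$ is good with probability at least $1-\epsilon$. In the constant model, almost every $\theta$ is good for some $\eta$.

All nodes are silent in a slot whose gains are not good. In a good slot, a node sends $f\in\mathcal K$ on an antenna by transmitting the number $\gamma f(\theta[k])$, where
\[
\gamma=\frac{\eta\sqrt{P/M}}{c_0Q},\qquad Q=\big\lfloor P^{1/(2r+4\epsilon)}\big\rfloor.
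\]
This number has modulus at most $\sqrt{P/M}$, so the power constraints hold. The nodes act as follows.
\begin{itemize}
\item User $i$ sends its symbol $x_i$.
\item On each antenna, the relay finds the $f\in\mathcal K$ for which $\gamma f(\theta[k])$ is nearest to its observation. This gives an estimate of $y_R\in\mathbb E^M$. The relay computes \eqref{eq:rule} and sends the result in the same slot. If the result is not in $\mathcal K^M$, it sends zero.
\item The destination of $W_i$ detects $y_i\in\mathcal K$ in the same way and applies \eqref{eq:dec}.
\end{itemize}
By \eqref{eq:dioph}, distinct elements of $\mathcal K$ give points at distance at least
\[
\Delta=\gamma\eta\,(2c_0Q)^{-(r-1+\epsilon)}.
\]
This is a constant multiple of $\sqrt P\,Q^{-(r+\epsilon)}$, so $\Delta\to\infty$ as $P\to\infty$.

Say that a slot \emph{fails} if its gains are not good or if some noise entry has modulus at least $\Delta/2$. In a slot that does not fail, the relay detects $y_R$ correctly. Each destination then observes $\gamma y_i(\theta[k])$ plus noise, detects $y_i$, and recovers $x_i$ by Lemma~\ref{l:alg}. For large $P$, slots fail independently, each with probability at most $2\epsilon$. So with probability tending to one, at most $3\epsilon n$ slots fail.

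Each user protects its symbols with a code of length $n$ and minimum Hamming distance greater than $6\epsilon n$. Over an alphabet of size $\alpha$, the greedy construction gives such a code with at least $2^{-n}\alpha^{(1-6\epsilon)n}$ words. A user in $\cA$ therefore achieves the rate $(1-6\epsilon)2r_\ell\log Q-1$, and so
\[
d_i\ge(1-6\epsilon)\frac{r_\ell}{r+2\epsilon}\ge\frac{1-6\epsilon}{1+3\epsilon}.
\]
Every other user achieves half of this. Letting $\epsilon\to0$ along a sequence gives \eqref{eq:corner}.

\subsubsection{The whole region}
Let $d\in[0,1]^{2K}$ satisfy \eqref{eq:region}, and put $e_i=(2d_i-1)^+$. Suppose first that $\sum_ie_i\le M$. Then $e$ is dominated by a point of $[0,1]^{2K}$ whose coordinates sum to $M$. Such a point is a convex combination of indicator vectors of $M$-element sets. Since $d_i\le(1+e_i)/2$, time sharing among the points \eqref{eq:corner} achieves $d$.

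If $\sum_ie_i>M$, then the set $\{i:e_i>0\}$ must be one of those omitted from \eqref{eq:region}. Thus $M=1$, the set is $\{i,j\}$ with $i$ and $j$ in opposite directions, and $e_i+e_j=1+\beta$ with $0<\beta\le1$. For any other index $l$, the constraint for $T=\{i,j,l\}$ gives $d_l\le(1-\beta)/2$. For a fraction $\beta$ of the time, let only users $i$ and $j$ transmit, with the relay silent. Each of them gets one DoF. Use \eqref{eq:corner} with $\cA=\{i\}$ for a fraction $1-e_j$, and with $\cA=\{j\}$ for the remaining fraction $1-e_i$. Then users $i$ and $j$ get $(1+e_i)/2$ and $(1+e_j)/2$, and every other user gets $(1-\beta)/2$. So $d$ is achievable.

The sum DoF follows from \eqref{eq:corner}, from $d_i\le1$, and from \eqref{eq:region} with $T=\{1,\dots,2K\}$, for which $\nu(T)=0$. This completes the proof of Theorem~\ref{th:main}.\hfill$\blacksquare$

\begin{remark}
The case $M=2K$ is \cite[Theorem 2]{CD13}. With one antenna fewer, the sum DoF is exactly $2K-\frac12$. For two pairs, relays with $1,2,3,4$ antennas give $\frac52,3,\frac72,4$ DoF. Hence the $3$ DoF achieved with three antennas in \cite[Theorem 3]{CD13} are not optimal, and two antennas already provide them.
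\end{remark}

\section{DoF of $K$-pair-user two-way IC with an additional causal MIMO relay}\label{sec:causal}

Now add a second relay with power $P$ and any finite number of antennas. It is causal, so its input $x_C[k]$ is a function of its past outputs $y_C^{k-1}$. Linear terms in $x_C[k]$ are added to \eqref{eq:y} and \eqref{eq:yR}. The output $y_C[k]$ is a linear function of $(x[k],x_R[k])$ plus independent $\mathcal{CN}(0,I)$ noise. The new gains are bounded, known to all nodes and independent of the messages and noises, and are otherwise arbitrary.

\begin{theorem}\label{th:causal}
With the additional causal relay, the bounds $d_i\le1$ and \eqref{eq:region} hold for every $M\ge0$. In particular, for $M\ge1$ the DoF region is that of Theorem~\ref{th:main}.
\end{theorem}

\begin{IEEEproof}
Include the new gains in $\Theta$ and include $y_C[k]$ in $\Omega[k]$. Then $x_C[k]$ is a function of $S_k$, so its contribution is a known shift, like that of a user outside $T$. Properties (i) and (ii) and the bound \eqref{eq:fano} still hold. In the derivation of \eqref{eq:s1}, treat $y_C$ as further components of $y$. The derivations of \eqref{eq:s2} and \eqref{eq:s3} are unchanged, and \eqref{eq:outer} follows. For achievability, the causal relay stays silent.
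\end{IEEEproof}

Taking $M=0$ and $T=\{1,\dots,2K\}$ recovers the converses of \cite[Theorems 1 and 4]{CD13}.

\section{DoF of $K$-user one-way IC with an instantaneous MIMO relay}\label{sec:oneway}

Consider $K$ transmitters and $K$ receivers with $A$ antennas each. The channel is \eqref{eq:y}--\eqref{eq:yR} with $x,y\in\C^{KA}$, and every entry of $H$ is now a free gain. Transmitter $i$ encodes $W_i$, and receiver $i$ decodes it from its own $A$ outputs.

\begin{theorem}\label{th:oneway}
Let $K\ge2$ and $A,M\ge1$. The one-way $K$-user IC with an instantaneous $M$-antenna relay has sum DoF $\frac12(KA+\min\{M,KA\})$. If $M\ge A$, and in particular for single-antenna users, its DoF region is
\[
\Big\{d\in[0,A]^K:\ \sum_{i=1}^K(2d_i-A)^+\le M\Big\}.
\]
\end{theorem}

\begin{IEEEproof}
\emph{Converse.} Let $x_i,y_i,u_i\in\C^A$ now denote the signals of user $i$. In place of \eqref{eq:fano} we have
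\[
n(R_i-\epsilon_n)\le nA\log P+nO(1)-h(y_i^n\mid W_i,\Theta),
\]
which gives $d_i\le A$. Take a set $T$ of at least two users with $t=A|T|>M$, and let each group $B_j$ consist of the $A$ antennas of one user in $T$. The off-diagonal blocks of $\Lambda H_T-H_T\Lambda$ are free, so this matrix can be made a block cyclic permutation matrix, of rank $t$. The proof of Lemma~\ref{l:BL} then applies. Properties (i) and (ii) hold, so \eqref{eq:s1} and \eqref{eq:s2} follow as before. The group of user $i$ carries the single message $W_i$, and \eqref{eq:s3} becomes
\[
\sum_kh(L_jU[k]\mid S_k)\le nR_i+h(y_i^n\mid W_i,\Theta)+nO(1)\le n(A\log P+\epsilon_n)+nO(1).
\]
Hence $\sum_{i\in T}d_i\le(A|T|+M)/2$. When $A|T|\le M$, this bound already follows from $d_i\le A$. It therefore holds for every $T$ with $|T|\ge2$, and for every $T$ if $M\ge A$.

\emph{Achievability.} Assume $M\le KA$, and treat the antennas as $KA$ single-antenna transmitter--receiver pairs. The proof of \eqref{eq:corner} used the two directions only to check that $\tau$ preserves the zeros of $H$, and now there are none. So any $M$ antennas can be given one DoF each while the others get one half. This attains the sum DoF. For a point $d$ of the stated region, assign $d_i/A$ to each antenna of user $i$. The quantities $(2d_i/A-1)^+$ sum over all antennas to at most $M$, so time sharing achieves $d$ as before.
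\end{IEEEproof}

\begin{remark}
For $K=2$ and a relay with $M_r$ receive and $M_t$ transmit antennas, \cite[Theorem 1]{LTC15} achieves the sum DoF
\begin{equation}\label{eq:LTC}
A+\min\big\{A,\,M_r,\,M_t,\,\tfrac12\max\{M_r,M_t\}\big\}
\end{equation}
with a linear relay, and proves the general upper bound $A+\min\{A,M_r,M_t\}$. Extra antennas cannot hurt, so Theorem~\ref{th:oneway} with $M=\max\{M_r,M_t\}$ supplies the missing term. Thus \eqref{eq:LTC} is optimal among all relay strategies, for all antenna numbers.
\end{remark}

\section{Conclusion}\label{sec:concl}

We determined the DoF region of the full-duplex $K$-pair-user TWIC with an instantaneous relay of any size. The sum DoF rises linearly from $K$ to $2K$, by one half for each relay antenna, and the same law holds for the one-way IC. Interaction, relay memory and additional causal relays give no further gain.

Two limitations remain. As in other real alignment schemes, the DoF is approached only at very high SNR and with exact channel knowledge. Also, the gains are assumed to be jointly generic, so reciprocal channels, in which a link has the same gain in both directions, are not covered. Those channels, and networks with several separate instantaneous relays, are natural next cases.

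\begin{thebibliography}{99}

\bibitem{CJ09} V.~R. Cadambe and S.~A. Jafar, ``Degrees of freedom of wireless networks with relays, feedback, cooperation, and full duplex operation,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~5, 2009.

\bibitem{EH05} A.~El~Gamal and N.~Hassanpour, ``Relay-without-delay,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2005.

\bibitem{LJ11} N.~Lee and S.~A. Jafar, ``Aligned interference neutralization and the degrees of freedom of the 2 user interference channel with instantaneous relay,'' arXiv:1102.3833, 2011. See also N.~Lee and C.~Wang, \emph{IEEE Trans. Commun.}, 2013.

\bibitem{CD13} Z.~Cheng and N.~Devroye, ``The degrees of freedom of the $K$-pair-user full-duplex two-way interference channel with and without a MIMO relay,'' arXiv:1311.6880, 2013.

\bibitem{CDL16} Z.~Cheng, N.~Devroye, and T.~Liu, ``The degrees of freedom of full-duplex bidirectional interference networks with and without a MIMO relay,'' \emph{IEEE Trans. Wireless Commun.}, vol.~15, 2016.

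\bibitem{RIS26} J.~Wang, J.~Sun, L.~Liao, X.~Liao, and Y.~Liu, ``Over-the-air interference nulling using active RIS,'' arXiv:2607.22239, 2026.

\bibitem{LTC15} T.~Liu, D.~Tuninetti, and S.-Y. Chung, ``On the DoF region of the two-user interference channel with an instantaneous relay,'' arXiv:1506.06558, 2015.

\bibitem{ALW15} A.~Azari, F.~Lahouti, and T.~Weber, ``Degrees of freedom for instantaneous-relay aided interference channel: Bounds and achievable schemes,'' arXiv:1508.00927, 2015.

\bibitem{BMN22} A.~H. Abdollahi Bafghi, M.~Mirmohseni, and M.~Nasiri-Kenari, ``Degrees of freedom of a $K$-user interference channel in the presence of an instantaneous relay,'' \emph{Entropy}, vol.~24, 2022.

\bibitem{CJ08} V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~8, 2008.

\bibitem{Mot14} A.~S. Motahari, S.~Oveis-Gharan, M.~A. Maddah-Ali, and A.~K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~8, 2014.

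\bibitem{Naz12} B.~Nazer, M.~Gastpar, S.~A. Jafar, and S.~Vishwanath, ``Ergodic interference alignment,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~10, 2012.

\bibitem{JCJ11} S.-W. Jeon, S.-Y. Chung, and S.~A. Jafar, ``Degrees of freedom region of a class of multisource Gaussian relay networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~5, 2011.

\bibitem{SA14} I.~Shomorony and A.~S. Avestimehr, ``Degrees of freedom of two-hop wireless networks: Everyone gets the entire cake,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, 2014.

\bibitem{Tsa00} M.~J. Tsatsomeros, ``Principal pivot transforms: Properties and applications,'' \emph{Linear Algebra Appl.}, vol.~307, 2000.

\bibitem{XU12} J.~Xie and S.~Ulukus, ``Secure degrees of freedom of one-hop wireless networks,'' arXiv:1209.5370, 2012.

\bibitem{Lieb90} E.~H. Lieb, ``Gaussian kernels have only Gaussian maximizers,'' \emph{Invent. Math.}, vol.~102, 1990.

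\bibitem{CC09} E.~A. Carlen and D.~Cordero-Erausquin, ``Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities,'' \emph{Geom. Funct. Anal.}, vol.~19, 2009.

\bibitem{GGOW18} A.~Garg, L.~Gurvits, R.~Oliveira, and A.~Wigderson, ``Algorithmic and optimization aspects of Brascamp--Lieb inequalities, via operator scaling,'' \emph{Geom. Funct. Anal.}, vol.~28, 2018.

\bibitem{AJN19} V.~Anantharam, V.~Jog, and C.~Nair, ``Unifying the Brascamp--Lieb inequality and the entropy power inequality,'' arXiv:1901.06619, 2019.

\bibitem{Kle02} D.~Kleinbock, ``Baker--Sprind\v{z}uk conjectures for complex analytic manifolds,'' in \emph{Algebraic Groups and Arithmetic}, Tata Inst. Fund. Res., 2004; arXiv:math/0210369.

\end{thebibliography}

\end{document}
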